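\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Non-rigidity of entire self-shrinking solutions]{Entire self-shrinking solutions to K\"ahler-Ricci flow are rigid only in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\ge2$ we construct entire smooth self-shrinking solutions on $\C^m$ to the K\"ahler-Ricci flow whose potentials are not quadratic. Together with W.~Wang's theorem on $\C^1$, this settles the Bernstein problem for the equation in all dimensions.
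\end{abstract}

\maketitle

\section{Introduction}

We determine the dimensions in which the Bernstein property holds for self-shrinking potentials of the K\"ahler-Ricci flow.

\begin{theorem}\label{thm}
The entire smooth strictly plurisubharmonic solutions on $\C^m$ to
\begin{equation}\label{KR}
\ln\det u_{i\bar j}=\frac12x\cdot Du-u
\end{equation}
are all quadratic if and only if $m=1$. More precisely, on $\C^2$ the solution $|z|^2+|w|^2$ is a limit in $L^1_{\rm loc}$ of entire smooth solutions $u$, each of which satisfies
\begin{equation}\label{line}
u(z,0)+c\re z^2\le C(1+|z|)\qquad(z\in\C)
\end{equation}
for some constants $c$ and $C$.
\end{theorem}

Averaging over circles shows that no strictly plurisubharmonic quadratic polynomial satisfies \eqref{line}. If $u$ solves \eqref{KR}, then $v=-tu(x/\sqrt{-t})$ solves $v_t=\ln\det v_{i\bar j}$ for $t<0$. Thus $(v_{i\bar j})$ is a K\"ahler-Ricci flow and $(u_{i\bar j})$ is a shrinking soliton, which need not be gradient.

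Chau, Chen and Yuan \cite{CCY} proved rigidity for \eqref{KR} under an inverse quadratic lower bound on $(u_{i\bar j})$, and Ding and Xin \cite{DX} weakened this bound for $m=1$. Drugan, Lu and Yuan \cite{DLY} proved rigidity when the metric is complete. Wang removed all assumptions for $m=1$ in \cite{W1}; this is the ``if'' part of Theorem \ref{thm}. He also treated strictly convex potentials \cite{W2} and further special cases \cite{W3}. Pan and Wang \cite{PW} record that $S^1$-symmetric solutions are rigid as well, and list the general problem for $m\ge2$ as open.

What is new here is the negative answer for every $m\ge2$. Our solutions on $\C^2$ have the form $|z|^2+|w|^2+\e v+o(\e)$, where $v$ solves the linearized equation with sources on four complex lines. Near such a line $\{w=0\}$ we have roughly $v\sim(|\re z|-l)^+\ln|w|^2$. The true solution is smooth there: in an exponentially thin neighborhood of the line it is almost harmonic along the curves $we^{\pm2z/\e}={\rm const}$. Symmetry reduces the solvability conditions for $v$ to one, which is met by adjusting $l$. We solve the equation on large balls by a degree argument, using an improvement of flatness in the manner of Savin \cite{Sa} along the imaginary axes of the lines. A weighted second order estimate then shows that the limit is smooth.

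Several devices come from earlier work. The barriers are modeled on the Legendre transform solutions of the homogeneous Monge-Amp\`ere equation (see \cite{RZ}). The second order estimate uses circle means of variable radius, an idea of Kiselman \cite{K} and Demailly \cite{D}. Its weight is built from $u$ itself, as are the barriers in \cite{W2}.

\section{Proof}

The case $m=1$ is \cite{W1}. Adding $|z_3|^2+\dots+|z_m|^2$ to a solution on $\C^2$ gives a solution on $\C^m$, so we work on $\C^2$.

\subsection{Notation and tools}
Write $Z$ for a point of $\C^2$, $r=|Z|$, $X=\frac12r\partial_r$, $a^\pm=\max(\pm a,0)$, and
\[
F(u)=\ln\det u_{i\bar j}-Xu+u,\qquad L_u=u^{i\bar j}\partial_i\partial_{\bar j}-X,\qquad \cL=\sum\partial_i\partial_{\bar i}-X+1 .
\]
We abbreviate plurisubharmonic to psh. Concavity gives
\begin{equation}\label{conc}
F(g)\le F(u)+(L_u+1)(g-u),\qquad F(g)\le\cL(g-r^2).
\end{equation}
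The operator $\cL$ is self-adjoint for $\langle f,g\rangle=\int fg\,e^{-r^2}$. It acts as $1-k/2$ on Hermite polynomials of degree $k$, and
\begin{equation}\label{mehler}
e^{\sigma\cL}f(Z)=e^\sigma(f*\gamma_{1-e^{-\sigma}})(e^{-\sigma/2}Z),\qquad\gamma_\theta=(\pi\theta)^{-2}e^{-r^2/\theta}.
\end{equation}
A \emph{support} of a function $g$ at a point is a smooth function that lies below $g$ nearby and equals $g$ at the point. For nonsmooth $g$, a lower bound for $F(g)$ means that bound for some strictly psh support.

We use the following known results.
\begin{enumerate}
\item[(T1)] \cite{Sa,YW1} Consider an elliptic equation $\mathcal F(D^2u,Du,u,Z)=0$, or its parabolic version $\mathcal F=u_s$, which is smooth and uniformly elliptic near the $2$-jets of a smooth solution. Then all solutions sufficiently close to that one in $C^0$ satisfy uniform interior $C^{2,1/2}$ estimates.
\item[(T2)] \cite{CKNS,G} Let $u$ be a smooth strictly psh solution of $\det u_{i\bar j}=\psi(Z,u,Du)$ on a closed ball, with $\psi>0$ and the boundary data smooth. A $C^1$ bound implies a bound for $D^2u$ on the boundary, and a $C^2$ bound implies bounds for all higher derivatives.
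\item[(T3)] \cite{YW2} A continuous psh weak solution of $\det u_{i\bar j}=f$, with $f$ positive and H\"older continuous and $\Delta u$ locally bounded, has locally H\"older continuous second derivatives.
\item[(T4)] \cite{Sm} Smooth Fredholm maps of index zero with compact zero set have a mod $2$ degree. It is invariant under smooth Fredholm homotopies with compact zero set.
\end{enumerate}

Identify $\C^2$ with the quaternions, with complex structure given by right multiplication by $(\mathbf i+\mathbf j+\mathbf k)/\sqrt3$. Let $\Pi_1,\dots,\Pi_4$ be the complex lines through $1,\mathbf i,\mathbf j,\mathbf k$. Choose unitary coordinates $(z_j,w_j)$, $z_j=x_j+iy_j$, in which the $j$-th of these vectors is $(1,0)$, and put $\omega=\min_j|w_j|$. On the other three lines $|w_j|=\sqrt2|z_j|$. Hence for $a\le\frac12$ the four cones forming $\cC(a)=\bigcup_j\{|w_j|\le a|z_j|\}$ meet only at $0$. When working with one line we drop the index $j$.

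Let $\Gamma$ be the finite group generated by left multiplication by $\mathbf i$ and $\mathbf j$ and by the automorphisms $(\mathbf i,\mathbf j,\mathbf k)\mapsto(\mathbf j,\mathbf k,\mathbf i)$ and $(\mathbf i,\mathbf j,\mathbf k)\mapsto(-\mathbf j,-\mathbf i,-\mathbf k)$. Its elements are holomorphic or antiholomorphic isometries, so they preserve $F$. They permute the triples $(|x_j|,|y_j|,|w_j|)$ transitively. The group contains $(z,w)\mapsto(z,e^{2\pi i/3}w)$ and a map with $z\mapsto-\bar z$. It also contains $-1$ and acts irreducibly on $\R^4$. So on $\Gamma$-invariant functions,
\begin{equation}\label{spec}
\cL1=1,\qquad\cL(r^2-2)=0,\qquad\cL\le-1\ \text{ on }\{1,r^2\}^\perp .
\end{equation}

The function
\[
J(l)=\int_l^\infty(x-l)\big(x^2-\tfrac32\big)e^{-x^2}dx
\]
satisfies $J(0)=-\frac14$ and $J(2)>0$. Fix $l_0\in(0,2)$ with $J(l_0)<0$. We choose constants
\[
1\gg\vartheta\gg t_0\gg\eta\gg\kappa\gg\eta'>0,
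\]
each small in terms of its predecessors, and put $\alpha=\kappa/4$. Several large constants are fixed below, and $\e$ is chosen last. The parameters of the construction satisfy
\begin{equation}\label{box}
l_0\le l\le2,\qquad|c-1|\le\eta\sqrt\e,\qquad R\ge r_*:=\e^{-6/25},
\end{equation}
and we put $R'=R^{1-\alpha/8}$. Until \S\ref{limit}, constants $C$ do not depend on $\e,l,c,R$, and $o(1)$ refers to $\e\to0$. Note that $\e r_*^4$ and $|c-1|r_*^2$ are $o(1)$.

\subsection{Barriers}
Let $\hat z=|x|+iy$ and $\mu(p)=(p-l)^++\sqrt\e\,((p-\e^{-1/2})^+)^2$. On $\cC(\frac13)$ define, with the convention $0\cdot\ln0=0$,
\[
A=\max_{p\ge0}A_p,\qquad A_p=4p|x|-\e\mu(p)\ln|z/w|^2-2p^{2-\kappa}\re\hat z^\kappa,\qquad B=|w|^{2+\kappa}|z|^{-\kappa}.
\]
Taking $p=0$ and $p=|x|$, and using $\re\hat z^\kappa\ge|x|^\kappa$, we get $A\ge0$ and
\begin{equation}\label{AB}
\begin{gathered}
2x^2-\e\mu(|x|)\ln|z/w|^2-2\kappa|z|^2\le A\le(2+C\kappa)x^2,\\
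|w|^2-\kappa|z|^2\le B\le|w|^2,
\end{gathered}
\end{equation}
with $C$ absolute. Choose an invariant $0$-homogeneous function $\zeta_0$, smooth off $0$, with values in $[\frac1{20},3]$, equal to $3$ on $\cC(\frac16)$ and to $\frac1{20}$ outside $\cC(\frac13)$. Put
\[
H_1=-c\re z^2+(1-\eta)(A+B),\qquad H_2=(1-\eta\zeta_0)r^2 .
\]
By \eqref{AB}, between the two cones $H_1$ differs from $r^2-\eta(2x^2+|w|^2)$ by $O(\kappa)r^2$. So $H_1>H_2$ on $\partial\cC(\frac16)\setminus\{0\}$ and $H_1<H_2$ on $\partial\cC(\frac13)\setminus\{0\}$. Let $H$ equal $H_1$ on $\cC(\frac16)$, $H_2$ outside $\cC(\frac13)$, and $\max(H_1,H_2)$ in between.

Let $\zeta_j$ be a fixed cutoff function of $|w_j/z_j|$, equal to $1$ on $[0,\frac13]$ and supported in $[0,\frac12)$. Set
\begin{gather*}
d=\sum\zeta_j(|x_j|+|w_j|)+\Big(1-\sum\zeta_j\Big)r,\qquad
k_\varsigma=\sum\zeta_j\big(\re(1+\hat z_j)^\varsigma-1\big),\\
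Q=\sum\zeta_j\re z_j^4,\qquad\Sigma=\sum|w_j|^{\alpha/2}.
\end{gather*}
The function $d$ is comparable to the distance from the four imaginary axes $\{x_j=w_j=0\}$. For $0<\varsigma\le\frac12$ we have $0\le k_\varsigma\le r^\varsigma$ and $d+k_\varsigma\ge r^\varsigma/C-C$. Since $Q\ge r^4/2$ where $d/r$ is small, there is an absolute $c_0>0$ such that
\begin{equation}\label{Q}
\tfrac18d+\lambda Q\ge\tfrac12\lambda r^4\quad\text{on }B_{2R},\qquad 0\le\lambda\le c_0R^{-3}.
\end{equation}

\begin{lemma}\label{lemG}
For such $\varsigma,\lambda$ and $\theta\in[\frac12,1]$, the continuous function
\[
G_{\theta,\varsigma,\lambda}=H+\eta'\big(\theta d-\tfrac14k_\varsigma-\lambda Q+\Sigma\big)-\eta
\]
satisfies on $B_{2R}$
\[
F(G_{\theta,\varsigma,\lambda})\ge\ln^+\frac1\omega-4\ln(1+r)+\eta'\Big(\frac d8+\frac\lambda2r^4-\frac{2-\varsigma}8k_\varsigma\Big)-C.
\]
On the lines this means that there are supports with $F$ arbitrarily large.
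\end{lemma}

\begin{proof}
A maximizing $A_p$ is a pluriharmonic support of $A$, since $p=0$ if $x=0$ and $p\le l$ if $w=0$. If $w\neq0$ and the maximizer $p$ is positive, the left derivative $\partial_pA_p$ is nonnegative. Hence
\[
(X-1)A_p\le(X+\tfrac p2\partial_p-1)A_p=\e(\mu-\tfrac p2\mu')\ln|z/w|^2\le\sqrt\e\ln|z/w| .
\]
Therefore $H$ has psh supports off $0$, with $XH-H\le\sqrt\e\ln(r/\omega)$.

Let $E=\theta d-\frac14k_\varsigma-\lambda Q$. Its kinks along $x_j=0$ are convex. So it has psh supports in $\cC(\frac13)$, and supports with Hessian at least $-C/r$ elsewhere. Outside $\cC(\frac13)$ we have $(H_{i\bar j})\ge\frac12$ and $(\Sigma_{i\bar j})\ge\alpha^2r^{\alpha/2-2}/C$. As $\eta'\ll\alpha$, the function $G_{\theta,\varsigma,\lambda}$ has supports off the lines with complex Hessian at least $\frac{\eta'}2(\Sigma_{i\bar j})$. Their determinant is at least $(\omega r)^{\alpha/2-2}/C$. The inequality now follows from $X\Sigma\le\Sigma$, \eqref{Q} and
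\[
E-XE\ge\tfrac\theta2d+\lambda Q-\tfrac{2-\varsigma}8k_\varsigma-1 .
\]
On $\Pi_j$, every $N|w_j|^2$ is a support of $|w_j|^{\alpha/2}$. At the origin, $\Sigma\ge r^{\alpha/2}/C$ dominates all other nonconstant terms.
\end{proof}

From now on $\lambda=R^{2\alpha-4}$ and $G=G_{1,\alpha,\lambda}$. By Lemma \ref{lemG} there is $C_1$ such that $F(G)\ge1$ outside a compact subset of the interior of
\[
\cN=\{d+\ln^+(1/\omega)\le C_1(1+r)^\alpha,\ r\le R'\}.
\]
By \eqref{AB}, $H\le cr^2-\eta d^2/C$. Consequently
\begin{equation}\label{Gb}
-C(1+r^2)\le G\le cr^2-\eta/2 .
\end{equation}

Near the origin we need a barrier of accuracy $\e$. Let $K_0$ be large, and put $t_j=-\e\ln|w_j|^2$ and
\begin{gather*}
\mu_+(z)=\tfrac12\sum_\pm\sqrt{(x\pm l)^2+\vartheta^2}-l+\vartheta(1+|z|^2),\qquad
\Xi=8(1+r^2)^2-\sum|w_j|,\\
P=r^2+\sum_j\big[-t_j\mu_+(z_j)+3t_j^2(1+|z_j|^2)\big]-K_0\e\,\Xi,\qquad\ol P=r^2+K_0\e\,\Xi .
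\end{gather*}
We use $P$ only on the closure of $\Omega=\{K_0\e r^2<t_0,\ \max_jt_j<t_0\}$.

\begin{lemma}\label{lemP}
We have $P\le r^2-4K_0\e(1+r^2)^2$ on $\Omega$, and $P<G$ on $\partial\Omega\cap B_{2R}$. With $C$ independent of $K_0$,
\begin{equation}\label{FP}
F(P)\ge\frac1{12}\ln\Big(1+\frac{K_0\e}\omega\Big)+K_0\e(r^4-C)\ \text{ on }\Omega,\qquad
\cL\Xi\le C-r^4-\frac1{4\omega}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le t_j\le t_0$ the $j$-th bracket is at most $-t_j(|x_j|-l)^+-\frac\vartheta2t_j(1+|z_j|^2)$. For $t_j<0$ it is at most $C\e(1+r^2)^2$. This gives the first inequality. By \eqref{AB},
\[
G\ge r^2-\sum t_j^+(|x_j|-l)^+-C\eta(1+r^2)\quad\text{on }\ol\Omega\cap B_{2R},
\]
with $C$ absolute. Since $\eta\ll\vartheta t_0$, the second inequality follows.

The complex Hessian of $P$ is $I+M_1+\dots+M_6$, with the following terms. For $j\le4$, $M_j$ consists of the $z\bar w$, $w\bar z$ and $w\bar w$ entries of the Hessian of the $j$-th bracket. It has the form $\left(\begin{smallmatrix}0&h\\\bar h&h'\end{smallmatrix}\right)$ with $6|h|^2\le h'$, so $\det(I+6M_j)\ge1$. The term $M_5$ is the complex Hessian of $K_0\e\sum|w_j|$. The remainder satisfies $|M_6|\le C\sum|t_j|+CK_0\e(1+r^2)\le Ct_0$. Applying concavity to the average of the six positive matrices $I+6M_j$, we obtain
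\[
F(P)\ge\tfrac16\ln\Big(1+\frac{K_0\e}\omega\Big)+K_0\e\big(8r^4-C(1+r^2)\big)-C\e(1+r^2)\Big(1+\ln^+r+\ln^+\frac1\omega\Big).
\]
If $\omega\le\e^2$, half of the first term absorbs the term containing $\ln^+\frac1\omega$, because $\e(1+r^2)\le1/K_0$. If $\omega\ge\e^2$, we use Young's inequality and
\[
C\e\big(\ln^+\tfrac1\omega\big)^2\le\tfrac1{12}\ln(1+\e/\omega)+C'\e,
\]
which is checked separately for $\omega\ge\e$ and $\omega\le\e$. This proves the bound for $F(P)$. The bound for $\cL\Xi$ is a direct computation.
\end{proof}

By \eqref{FP} there is a set $\cK=\{r\le C_2,\ \omega\ge1/C_2\}$ such that $F(P)\ge K_0\e$ and $\cL\Xi<0$ off its interior. Fix a smooth invariant $\chi$ with values in $[0,1]$, equal to $1$ on $\cK$ and compactly supported in $\{\omega>0\}$. Then fix $\beta_*$ so large that
\begin{equation}\label{beta}
F(P)>\beta_*\chi\,(P-r^2-\e\tau)\ \text{ for }|\tau|\le K_0,\qquad\cL\Xi<\beta_*\chi\,(\Xi-1).
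\end{equation}
None of $\cK,\chi,\beta_*$ depends on $K_0$.

Let $g=\max(P,G)$ on $\Omega$ and $g=G$ elsewhere. On $\operatorname{supp}\chi$ and on $\cN\cap\{r\le3r_*\}$ we have $P=r^2+o(1)>G$. So $F(g)\ge K_0\e$ off the interior of $\cK\cup\cV$, where $\cV=\cN\cap\{r\ge2r_*\}$.

We now smooth $g$. For every constant positive Hermitian matrix $(a^{i\bar j})$ the last inequality gives
\[
a^{i\bar j}g_{i\bar j}-2-\ln\det a^{i\bar j}-Xg+g\ge K_0\e
\]
in the viscosity sense, hence in distributions. Since $g$ is continuous, the commutator of $X$ with mollification, applied to $g$, tends to zero locally uniformly. For $R$ in any given bounded range, mollify $g$ radially in $Z$ and also in $(l,c,R)$, at a small enough scale. Minimizing over $(a^{i\bar j})$, we get a smooth invariant function $\ul u$, depending smoothly on the parameters, such that
\begin{equation}\label{sub}
|\ul u-g|\le\e^2,\qquad \ul u\text{ is strictly psh with }F(\ul u)>0\text{ on }\ol B_R\setminus(\cK\cup\cV).
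\end{equation}
On $\operatorname{supp}\chi$ it is $C^2$-close to $P$, and \eqref{beta} holds there with $\ul u$ in place of $P$.

For the upper barrier, let $\mathcal D=r^{-6}\prod_j(x_j^2+|w_j|^2)$, which is comparable to $d^2$, and put
\[
\ol G=cr^2+(1+r^\alpha)(1+\mathcal D)^2+\lambda r^4,\qquad\ol u=\min(\ol P,\ol G).
\]
Since $|c-1|r^2\le\e r^4+\eta^2/4$, we have $\ul u<\ol u$. Also $\ol P<\ol G$ for $r\le2r_*$. For $r\ge r_*$,
\begin{equation}\label{super}
\cL(\ol G-r^2)\le(1+r^\alpha)\big(C(1+\mathcal D)-\mathcal D^2\big)-\tfrac12\lambda r^4 .
\end{equation}
Taking $C_1$ large, the right side is negative for $2r_*\le r\le R$, except on $\cV'=\{d\le C_1,\ 2r_*\le r\le R'\}$.

We call a smooth, invariant, strictly psh function $u$ on $\ol B_R$ \emph{admissible} if $\ul u\le u\le\ol u$ and $u=\ul u$ on $\partial B_R$. Using $P$ in $\Omega$ and \eqref{Gb} outside it, we see that such a function satisfies
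\begin{equation}\label{near}
-C\e(1+r^4)\big(1+\ln^+\tfrac1\omega\big)\le u-r^2\le C\e(1+r^4).
\end{equation}
We write $\tilde u=u+c\re z^2$. We shall solve the following system for an admissible $u$ and numbers $l,c,\tau$, where $|\tau|\le K_0$:
\begin{gather}
F(u)=\beta\chi\,(u-r^2-\e\tau)\quad\text{in }B_R,\label{E1}\\
\langle\chi(u-r^2-\e\tau),1\rangle=\langle\chi(u-r^2-\e\tau),r^2-2\rangle=0,\label{E2}\\
u(iR',1)=cR'^2+1.\label{E3}
\end{gather}
Here either $R=r_*$ and $0\le\beta\le\beta_*$, or $R\ge r_*$ and $\beta=0$.

\subsection{The sources on the lines}
The boundary values force $u$ to be low near the lines.

\begin{lemma}\label{leaf}
Let $u$ be admissible, $r_*\le\varrho\le R$, $z_0=x_0+iy_0$ with $0\le x_0\le C$, and $0<|w_0|\le\varrho^\alpha$. On the part in $B_R$ of the curve $w=w_0e^{-2(z-z_0)/\e}$, $x\ge x_0$, we have
\begin{equation}\label{leaf1}
\tilde u\le4(l+\eta)(x-x_0)+C(\varrho+|z|)^{1/4}.
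\end{equation}
Suppose also that $|y_0|\le C\varrho$ and that the curve lies in $B_R$ over the half-disc $\{x\ge x_0,\ |z-z_0|\le\varrho^{1/2}\}$. Let $U\le\tilde u+C\varrho^{1/4}$ be subharmonic there, with $U\le2ax_0^2+o(1)$ on the diameter. Then for fixed $h>0$, at $z=z_0+h$,
\begin{equation}\label{leaf2}
U-2ax^2\le-4h\big(ax-l-\eta-\tfrac12ah\big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Where $x\le x_0+1$, \eqref{leaf1} follows from $u\le\ol G$. A point of the curve on $\partial B_R$ with $x\ge x_0+1$ lies in $\cC(\frac16)\setminus\Omega$, so $u\le G+1$ there. At such a point $\e\ln|z/w|^2\ge4(x-x_0)$. Since $\mu(p)\ge p-l$,
\[
A\le4l(x-x_0)+\max_p(4px_0-2p^{2-\kappa}).
\]
The remaining terms of $G+c\re z^2$ are at most $\eta'x+CR^{1/4}$. So \eqref{leaf1} holds on the boundary of the piece of curve. It holds inside by the maximum principle, comparing with the harmonic function $\re(\varrho+z)^{1/4}$. Finally, the arc of the half-disc has harmonic measure $O(\varrho^{-1/2})$ at $z_0+h$. Applying this to $U-4(l+\eta)(x-x_0)$ gives \eqref{leaf2}.
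\end{proof}

The next lemma converts such bounds into bounds for a source term. Put $\rho=\ln|w|^2$.

\begin{lemma}\label{flux}
On the product of an open set in the variables $(z,s)$ with a disc $\{|w|<w_*\}$, let $v_n$ be smooth with $(\cL-\partial_s)v_n\ge0$ and $|v_n|\le C(1+|\rho|)$. Suppose that $v_n\to v$ locally uniformly on $\{w\ne0\}$, that $(\cL-\partial_s)v=0$ there, and that $v\ge\varphi_+(z,s)\rho-C$ with $\varphi_+$ continuous. Then
\[
(\cL-\partial_s)v=\pi\varphi(z,s)\,\delta_{\{w=0\}},\qquad0\le\varphi\le\varphi_+ .
\]
If moreover $v_n\le(\varphi_-(z,s)+o(1))\rho_n$ on $\{\rho=\rho_n\}$, with $\varphi_-$ continuous and $\rho_n\to-\infty$, then $\varphi\ge\varphi_-$.
\end{lemma}

\begin{proof}
The measures $\nu_n=(\cL-\partial_s)v_n$ converge to a measure $\nu\ge0$ on $\{w=0\}$. Let $\psi(z,s)\ge0$ be a test function, and let $V_n(\rho)$ be the integral of $\psi$ against the mean of $v_n$ over $\arg w$. For $\rho_1+1\le\rho_0\ll0$, integration by parts gives
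\[
\int\psi\min\Big\{1,\frac{(\rho_0-\rho)^+}{\rho_0-\rho_1}\Big\}d\nu_n=\pi\frac{V_n(\rho_0)-V_n(\rho_1)}{\rho_0-\rho_1}+O(|\rho_0|e^{\rho_0}).
\]
The main term comes from $\partial_w\partial_{\bar w}$, and the error is uniform in $n$ and $\rho_1$. For the first claim let $n\to\infty$, then $\rho_1\to-\infty$, then $\rho_0\to-\infty$. For the second take $\rho_1=\rho_n$, and let $n\to\infty$ and then $\rho_0\to-\infty$.
\end{proof}

\begin{lemma}\label{core}
Let $u$ run through admissible solutions of \eqref{E1} with $\e\to0$. Along a subsequence, $l,\tau,\beta$ converge and $(u-r^2)/\e$ converges locally uniformly on $\{\omega>0\}$ to a solution of
\begin{equation}\label{lin}
\cL v=\nu+\beta\chi(v-\tau),\qquad\nu=\pi\sum\varphi_j\delta_{\Pi_j},\qquad(|x_j|-l-\eta)^+\le\varphi_j\le\mu_+(z_j).
\end{equation}
The number $\langle\nu,r^2-2\rangle$ is negative if $l=l_0$ and positive if $l=2$. If \eqref{E2} holds, then $l_0<l<2$ and $|\tau|+\sup_{\operatorname{supp}\chi}|v|\le C_3$, with $C_3$ independent of $K_0$.
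\end{lemma}

\begin{proof}
On small balls, \eqref{E1} has smooth solutions $r^2+O(\e)$ by the implicit function theorem. So \eqref{near} and (T1) show that $u\to r^2$ in $C^2_{\rm loc}$ off the lines. There $(u-r^2)/\e$ is locally bounded and solves linear equations with converging coefficients. This gives the convergence, and \eqref{lin} off the lines. The logarithmic bound in \eqref{near} gives convergence in $L^1_{\rm loc}$ and excludes an atom of $\nu$ at $0$.

By \eqref{conc}, Lemma \ref{flux} applies along each line, and $u\ge P-\e^2$ gives $\varphi_j\le\mu_+$. For the lower bound use \eqref{leaf2} with $\varrho=r_*$, $a=1$, $|w_0|=\e$ and $U=\tilde u$. The hypothesis on the diameter follows from $u\le\ol P$. Lemma \ref{flux} with $\rho_n=2\ln\e-4h/\e$ gives $\varphi\ge x-l-\eta-h/2$ for $x>h$. Now let $h\to0$ and use the symmetry. It follows that
\[
\langle\nu,r^2-2\rangle=8\pi^{3/2}J(l)+O(\vartheta),
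\]
which has the stated signs.

Assume \eqref{E2}, so that $\chi(v-\tau)\perp1,r^2$. Pairing \eqref{lin} with $r^2-2$ gives $\langle\nu,r^2-2\rangle=0$, so $l_0<l<2$. Let $v_0=(\cL-2)^{-1}\nu$. By \eqref{mehler}, $|v_0|\le C(1+r^2)(1+\ln^+\frac1\omega)$ with $C$ independent of $K_0$. We have
\[
\cL(v-v_0)=-2v_0+\beta\chi(v-\tau).
\]
Pairing with $1$ bounds $\langle v,1\rangle$. Let $v^\perp$ be the projection of $v-v_0$ to $\{1,r^2\}^\perp$. Pairing with $v^\perp$ and using \eqref{spec}, we get
\[
\|v^\perp\|^2\le2\langle v_0,v^\perp\rangle-\beta\langle\chi(v-\tau),v-\tau-v_0\rangle\le2\|v_0\|\|v^\perp\|+\beta_*\|v_0\|^2 .
\]
So $\|v-b(r^2-2)\|\le C$ for some $b\in\R$. The orthogonality now bounds $\|\sqrt\chi\,(b(r^2-2)-\tau)\|$, hence $b$ and $\tau$. Interior estimates finish the proof.
\end{proof}

We take $K_0>C_3$.

\subsection{Estimates along the imaginary axes}
In this subsection $u$ is admissible and $F(u)=0$. Given $\varrho,a,b>0$ and $\hat c\in\R$, put $U=u+\hat c\re z^2+\ln(ab)$ and
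\[
W(z,w,s)=U\big(i\varrho e^{s/2}+z/\sqrt a,\ w/\sqrt b\big).
\]
Then $\partial_sW=F(W)$, and $W_0=2x^2+|w|^2$ is a stationary solution. In these new variables let $\xi=(x,w)$ and $\rho=\ln|w|^2$. For $p\in\R$ and $0\le\delta\le1$ put $q=\sqrt a\,p$ and
\begin{gather*}
f=\e\big(1+\sqrt{1+q^2}\big)+\delta(1+q^4),\qquad B_\delta=|w|^2(1+\delta|w|^6)^{-1/12},\\
\Lambda_\delta(p)=4px-2p^2+f\rho-\delta(p^8+M)+B_\delta,\qquad\Psi_\delta=\max_p\Lambda_\delta(p),\\
Y_\delta=|w|^8(1+\delta|w|^6)^{-13/12},\qquad N_\delta(p)=1+p^8+(1+q^4)|\rho|+Y_\delta .
\end{gather*}
Let $a_*\ge4$ be an absolute constant, fixed below. We have $\partial_\delta B_\delta=-Y_\delta/12$, and $Y_\delta\ge|w|^{3/2}/3$ for $|w|\ge1$. So we can fix $M$ and $c_1>0$, depending only on $a_*$, such that for $a\le2a_*$
\begin{equation}\label{mono}
-\partial_\delta\Lambda_\delta\ge c_1N_\delta,\qquad\text{and}\qquad1+|\xi|\le CN_\delta(p)\ \text{ if }\partial_p\Lambda_\delta(p)=0 .
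\end{equation}
We say that $u$ is \emph{$\delta$-flat at height $\varrho$}, with parameters $(a,b,\hat c)$, if
\[
\Psi_\delta\le W(\cdot,0)\le W_0+\delta(1+|\xi|^8)\qquad\text{for }|\xi|,|y|\le\varrho^{1/2}.
\]
Put $\delta_*=r_*^{-1/10}$.

\begin{lemma}\label{step}
There are constants $K,T$ such that the following holds for small $\e$. Let $u$ be $\delta$-flat at height $\varrho\in[r_*,R']$, where
\[
\max(K\e,\varrho^{-1/10})\le\delta\le\delta_*,\qquad a\le a_*,\qquad a^{\pm1},b^{\pm1}\le\varrho^{\alpha/10}.
\]
\begin{enumerate}
\item[(i)] Let $\delta_s=2\delta e^{-s/2}$. For $y=0$, $|\xi|\le\varrho^{2/3}$ and $0\le s\le T+1$,
\begin{equation}\label{trap}
\Psi_{\delta_s}-C_4\delta e^{C_4s}\le W\le W_0+\delta_s|\xi|^8+C_4\delta e^{C_4s},
\end{equation}
where $C_4$ depends only on $a_*$.
\item[(ii)] For every $\delta'\in[\delta/2,\delta]$, $u$ is $\delta'$-flat at height $e^{T/2}\varrho$, with parameters satisfying $|\ln(a'/a)|+|\ln(b'/b)|+\varrho^2|\hat c'-\hat c|\le C\delta$.
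\item[(iii)] If $\delta=K\e$ and $a\ge a_*/2$, then $a'\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: bounds far from the axis.} At $z=0$, $w=1$, $s=0$, flatness gives $W=O(1)$ and admissibility gives $\tilde u=O(\varrho^{2\alpha})$. So $|\hat c-c|\varrho^2\le C\varrho^{2\alpha}$. Hence $U-\tilde u=O(\varrho^{2\alpha})$ in the region $|\xi|,|y|\le\varrho^{2/3}$, $0\le s\le T+1$. We claim that in this region
\begin{equation}\label{tail}
\Psi_{\delta_s}+|\xi|/C-\varrho^{1/8}\le W\le\tfrac12\delta_s|\xi|^8+\varrho^{1/8}.
\end{equation}
From $u\le\ol G$ we get $W\le C\varrho^{2\alpha}(1+|\xi|^4)$. For the lower bound, given $p$, use $u\ge G-1$ and $A\ge A_{p_1}$ with $p_1=(|q|+1)/(1-\eta)$. Since $(1-\eta)\e\mu(p_1)\le f$, we find
\[
W-\Lambda_{\delta_s}(p)\ge\frac{4|x|}{\sqrt{a_*}}+\delta_sp^8-C(1+p^4)\varrho^\kappa+\varrho^{-2\kappa}|w|^{2+\kappa}-\delta_s^{-1/12}|w|^{3/2}.
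\]
Both parts of \eqref{tail} now follow from Young's inequality, as $\delta\ge\varrho^{-1/10}$ and $\kappa$ is small.

\emph{Step 2: proof of (i).} Consider
\begin{align*}
\ul W&=\Psi_{\delta_s}+\delta\ln(1+|w|)-C_4\delta e^{C_4s}+\varrho^{-4/5}\re z^2,\\
\ol W&=W_0+\delta_s|\xi|^8+C_4\delta e^{C_4s}+\varrho^{-4/5}y^2 .
\end{align*}
By \eqref{mono}, $\Psi_\delta\ge\Psi_{2\delta}+\delta(1+|\xi|)/C$. With \eqref{tail}, this gives $\ul W<W<\ol W$ on the parabolic boundary of $\{|\xi|,|y|\le\varrho^{1/2}\}\times[0,T+1]$, for large $C_4$. Also $(\partial_s-\cL)(\ol W-W_0)>0$. So $W\le\ol W$ by \eqref{conc} and the maximum principle.

We show that $\ul W$ is a strict subsolution for $w\ne0$; on $w=0$ it equals $-\infty$. Fix a point and a maximizer $p$ of $\Lambda=\Lambda_{\delta_s}$. Since $\Lambda_p=0$ there, we may add $\frac p2\Lambda_p$ to get
\begin{multline}\label{drift}
(\partial_s+X-1)\Lambda=f+\big[\tfrac12\delta_s(q^4-3)+O(\e(1+|q|))\big]\rho\\
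-\delta_s\big(\tfrac52p^8-\tfrac32M+\tfrac5{24}Y_{\delta_s}\big).
\end{multline}
We have $-\Lambda_{pp}\le M'$, where $M'=4+C\delta(p^6+(1+q^2)\rho^-)$ is evaluated at our point. The function $\Lambda(p+\Lambda_p(p)/M')$ is a support of $\Psi_{\delta_s}$. Its complex Hessian is at least that of $B_{\delta_s}$ plus $\partial\Lambda_p\otimes\bar\partial\Lambda_p/M'$, and $\partial_z\Lambda_p=2$. Moreover, with $h=\delta_s|w|^6/(1+\delta_s|w|^6)$,
\[
(B_{\delta_s})_{w\bar w}=(1+\delta_s|w|^6)^{-1/12}\big(1-\tfrac54h+\tfrac{13}{16}h^2\big)\in(0,1].
\]
So the corresponding support of $\ul W$ satisfies
\begin{equation}\label{det}
\ln\det\ge-C\delta\big(p^6+(1+q^2)\rho^-\big)-C\ln(1+\delta_s|w|^6)+\ln\Big(1+\frac{\delta}{4|w|(1+|w|)^2}\Big).
\end{equation}
Subtract \eqref{det} from \eqref{drift}. Apply Young's inequality with the negative terms $\delta_sq^4\rho^-$, $\delta_sp^8$ and $\delta_sY_{\delta_s}$ of \eqref{drift}. The difference is then at most
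\[
Ce^{Cs}\delta(1+\rho^-)-\ln\Big(1+\frac{\delta}{4|w|(1+|w|)^2}\Big)\le C'e^{C's}\delta .
\]
The last inequality is checked separately for $|w|\ge\delta$, $\delta^2\le|w|\le\delta$ and $|w|\le\delta^2$. Here $\delta$ is small in terms of $T$, but $C$ and $C'$ depend only on $a_*$. Hence $\partial_s\ul W<F(\ul W)$ for large $C_4$, and there can be no first contact between $\ul W$ and $W$. This proves \eqref{trap} for $|\xi|\le\varrho^{1/2}$. For larger $|\xi|$ it follows from \eqref{tail}.

\emph{Step 3: the linear limit.} It suffices to prove (ii) and (iii) along a subsequence of any sequence with $\e\to0$. We may assume that $a$ converges. By the definition of $W$, a translation in $y$ by at most $\varrho^{2/3}$ amounts to a change of $s$ by $o(1)$. By \eqref{trap} with $p=x$, and by (T1), the functions $(W-W_0)/\delta$ subconverge locally uniformly off $w=0$ to some $v(\xi,s)$, $0<s<T+1$. Writing $q=\sqrt a\,x$, Lemma \ref{flux} gives $(\cL-\partial_s)v=\pi\varphi(x,s)\delta_{\{w=0\}}$ with
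\begin{equation}\label{phi}
0\le\varphi\le(2+|q|)/K+2e^{-s/2}(1+q^4).
\end{equation}
Since $v$ has polynomial growth and logarithmic singularities,
\begin{equation}\label{duh}
v(T)=e^{(T-1)\cL}v(1)-\int_1^T\frac{e^\sigma}\theta\,(\varphi(\cdot,s)*\gamma^1_\theta)(e^{-\sigma/2}x)\,e^{-e^{-\sigma}|w|^2/\theta}\,ds .
\end{equation}
Here $\sigma=T-s$, $\theta=1-e^{-\sigma}$ and $\gamma^1_\theta=(\pi\theta)^{-1/2}e^{-x^2/\theta}$.

Omit from \eqref{duh} the part of the integral with $s>T-1$, and let $v_2$ be the second order Taylor polynomial at $0$ of what remains. The symmetries $w\mapsto e^{2\pi i/3}w$ and $x\mapsto-x$ give
\[
v_2=g_0+2g_1x^2+g_2|w|^2,\qquad|g_i|\le C(T).
\]
For $\sigma\ge1$, \eqref{mehler} shows that the third order Taylor remainder gains the factor $e^{\sigma}e^{-3\sigma/2}$. The omitted part is nonpositive, and of size at most $C(K^{-1}+e^{-T/2})(1+q^4)(1+\rho^-)$. Therefore
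\begin{equation}\label{rem}
-\theta_0N_0(x)\le v(T)-v_2\le\theta_0(1+|\xi|^8),\qquad\theta_0=C(a_*)\big(K^{-1}+Te^{-T/2}\big).
\end{equation}

In the situation of (iii), apply \eqref{leaf2} with $|w_0|=\e/\sqrt b$. The hypothesis on the diameter follows from \eqref{trap}. As in Lemma \ref{core}, we get $K\varphi\ge|q|-3$. The integrand of \eqref{duh} has $x^2$-coefficient $\frac1{2\theta}\int\varphi\,(\gamma^1_\theta)''dx$, and $\int|x|(\gamma^1_\theta)''dx=2\gamma^1_\theta(0)$. With \eqref{phi} this yields
\[
g_1\le C(a_*)-\frac{T-2}K\Big(\frac{\sqrt a}{C_5}-C_5\Big),
\]
where $C_5$ is absolute. We now fix $a_*$ so that the last bracket is at least $1$ for $a\ge a_*/2$. We then fix $K$, and then $T\ge20$, so large that $\theta_0+3/K\le\frac14\min(c_1,1)$ and that the bound for $g_1$ is negative.

\emph{Step 4: the new parameters.} Define
\[
a'=a(1+\delta g_1),\qquad b'=b(1+\delta g_2),\qquad(\hat c'-\hat c)e^T\varrho^2=\delta g_0+\ln\frac{a'b'}{ab}.
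\]
Then (iii) holds, and so does the estimate for the parameters in (ii). Mark the new quantities by primes. At corresponding points of the new box we have $W'=W-\delta g_0+o(\delta)$ and $W_0'=W_0+\delta(v_2-g_0)$.

The upper bound in the definition of $\delta'$-flatness follows from \eqref{trap} for $|\xi|\ge C(T)$, since $\delta_s\le\delta/4$ for $s$ near $T$. For bounded $\xi$ it follows from \eqref{rem}. This includes points near $w=0$, by the mean value inequality for subsolutions of $\cL-\partial_s$.

For the lower bound, let $p'$ maximize $\Lambda'_{\delta'}$ and put $p=p'\sqrt{a'/a}$, which leaves $q$ and $px$ unchanged. Since $B_{\delta'}=(\delta'+|w|^{-6})Y_{\delta'}$,
\[
|\Lambda'_{\delta'}(p')-\Lambda_{\delta'}(p)|\le C\delta(1+p^4+\delta p^8+B_{\delta'})\le\tfrac18c_1\delta N_{\delta'}(p)+C\delta .
\]
By \eqref{trap} and \eqref{mono},
\[
W'-\Psi'_{\delta'}\ge\tfrac18c_1\delta N_{\delta'}(p)-C\delta .
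\]
This is positive unless $N_{\delta'}(p)\le C$. In that case \eqref{mono} confines $\xi$ to a compact set off $w=0$. There $p=x+o(1)$, and
\[
\Psi'_{\delta'}\le W_0'+(3\e-\tfrac12c_1\delta)N_0(x)+o(\delta)<W'
\]
by \eqref{rem}.
\end{proof}

\begin{lemma}\label{axis}
If an admissible $u$ solves \eqref{E1} and \eqref{E3} and $\e$ is small, then $|c-1|<\eta\sqrt\e$, $u>\ul u$ on $\cV$, and $u<\ol G$ on $\cV'$.
\end{lemma}

\begin{proof}
If $R'\le r_*$, both sets are empty, and \eqref{near} gives $|c-1|\le C\e r_*^2=o(\sqrt\e)$. Otherwise $\beta=0$. By \eqref{mono}, $\Psi_{\delta_*}\le W_0-\frac12c_1\delta_*(1+\rho^-)$. Since $\e r_*^4=o(\delta_*)$, \eqref{near} shows that $u$ is $\delta_*$-flat at height $r_*$ with parameters $(1,1,1)$.

We iterate Lemma \ref{step} at the heights $\varrho_n=e^{nT/2}r_*\le R'$, with flatness $\max(2^{-n}\delta_*,K\e)\ge\varrho_n^{-1/10}$. While the flatness exceeds $K\e$ we have $a_n=1+O(\delta_*)$. Afterwards (iii) keeps $a_n\le a_*$. Moreover
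\[
|\ln a_n|+|\ln b_n|\le C\delta_*n,\qquad|\hat c_{n+1}-\hat c_n|\le C\delta_*\varrho_n^{-2}.
\]
So the hypotheses of the lemma persist. At the last step, evaluate \eqref{trap} at the point $(iR',1)$ and use \eqref{E3}. This gives
\[
|c-\hat c_n|\varrho_n^2\le C\delta_*(\varrho_n/r_*)^{\alpha/2}
\]
for the last $n$. Summing the increments of $\hat c_n$ gives the same bound for all $n$. For $n=0$ it reads $|c-1|\le Cr_*^{-21/10}=o(\sqrt\e)$. It also shows that $\tilde u=W+o(1)r^\alpha$ at every step.

Now use \eqref{trap}, with $q=\pm1$ in the lower bound, and $B_{\delta_s}(\sqrt b\,w)\ge|w|-C(1+b^{-2})$. In the original coordinates we get
\[
\tilde u\ge d-o(1)r^\alpha\ \text{ on }\cV,\qquad\tilde u\le o(1)r^\alpha\ \text{ on }\cV'.
\]
On $\cV$ we have $A+B=o(1)$, because $d\le Cr^\alpha$ and $\kappa=4\alpha$. So $G+c\re z^2\le\eta'(d-r^\alpha/10)$ there. Also $\ol G+c\re z^2\ge r^\alpha$. Thus $u>G+1$ on $\cV$ and $u<\ol G$ on $\cV'$.

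A point of $\cV$ with $u=\ul u$ must therefore have $P>G+\frac12$. On that set $F(g)=F(P)\ge K_0\e$, and the mollification argument gives $F(\ul u)>0=F(u)$. This is impossible at an interior minimum of $u-\ul u$.
\end{proof}

\subsection{Existence on balls}
We first record estimates that may depend on $\e$ and $R$.

\begin{lemma}\label{apriori}
Let $u\ge\ul u$ be a strictly psh solution of $\ln\det u_{i\bar j}=Xu+bu+h$ on $\ol B_R$, with $u=\ul u$ on $\partial B_R$, where $b\ge-1$ and $h$ are smooth functions. Then all $C^k$ norms of $u$ are bounded in terms of $R,\ul u,b,h$.
\end{lemma}

\begin{proof}
The function $u$ lies between $\ul u$ and the harmonic extension of its boundary values. This bounds $u$, and bounds $Du$ on the boundary. Since
\[
L_u(Xu-2u)=(b+2)Xu+O(1),
\]
the maximum principle bounds $Xu$, hence $\ln\det u_{i\bar j}$. By the arithmetic-geometric mean inequality, $\min L_ue^{Nr^2}\to\infty$ as $N\to\infty$.

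Let $E=\sum|u_k|^2$. The Cauchy-Schwarz inequality gives, as in \cite{B},
\[
L_u\ln E\ge-C-2|\partial\ln E|/\sqrt E\qquad\text{where }E\ge1 .
\]
At a maximum of $\ln E+e^{Nr^2}$ this bounds $E$. For a real unit vector $e$, concavity gives $L_uu_{ee}\ge(b+1)u_{ee}-C$. The maximum principle for $u_{ee}+e^{Nr^2}$, together with (T2), bounds $D^2u$ from above. As $u$ is psh, $D^2u$ is bounded, and (T2) gives the rest.
\end{proof}

\begin{lemma}\label{balls}
For small $\e$ and every $R\ge r_*$, there are $l,c$ as in \eqref{box} and an admissible $u$ on $\ol B_R$ with $F(u)=0$.
\end{lemma}

\begin{proof}
Let $(\beta,R)$ move from $(\beta_*,r_*)$ to $(0,r_*)$, and then let $R$ increase to the desired value. After rescaling to the unit ball, \eqref{E1}--\eqref{E3} define a smooth family of Fredholm maps of index zero. The unknowns are $(l,c,\tau)$ and the invariant function $u-\ul u\in C^{2,1/2}$, which vanishes on the boundary. Consider the open set $\mathcal O$ on which $u$ is strictly psh, $u<\ol u$ on $\ol B_R$, $u>\ul u$ in $B_R$, $\partial_r(u-\ul u)<0$ on $\partial B_R$, and $(l,c,\tau)$ is interior to its range.

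We claim that the zero set in $\mathcal O$ is compact along the path. By Lemma \ref{apriori}, it suffices to show that admissible solutions lie in $\mathcal O$. Lemmas \ref{core} and \ref{axis} show that $(l,c,\tau)$ is interior. They also exclude contact with either barrier on $\operatorname{supp}\chi$, with $\ul u$ on $\cV$, and with $\ol G$ on $\cV'$. A smooth function cannot touch $\ol P$ from below on a line. Any other interior contact is excluded by $F(u)=0$ together with \eqref{conc}, \eqref{FP}, \eqref{sub} and \eqref{super}. Hopf's lemma gives the boundary inequality. By (T4), it remains to show that the degree at $(\beta_*,r_*)$ is odd.

For these values $\cV$ is empty. Fix $(l,c,\tau)$ and put $F_*(u)=F(u)-\beta_*\chi(u-r^2-\e\tau)$. Then $F_*(\ul u)>0$ on $\ol B_R$ by \eqref{beta}. Apply the continuity method to
\[
F_*(u)=(1-\theta)\big(F_*(\ul u)+2(u-\ul u)\big),\qquad u\ge\ul u,\qquad u=\ul u\text{ on }\partial B_R .
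\]
For $\theta\le\frac12$ the usual comparison principle holds. For $\theta>0$, \eqref{conc} shows that $u-\ul u$ is a positive strict supersolution of the linearized equation, which therefore obeys the maximum principle. With Lemma \ref{apriori} we obtain a nondegenerate solution of $F_*(u)=0$. It is unique among solutions above $\ul u$, since by \eqref{conc} the difference of two is a subsolution of the linearized equation. Considering the maximum of $(u-r^2)/\Xi$ and using \eqref{beta} gives $u<\ol P=\ol u$.

So the degree is that of the three functions of $(l,c,\tau)$ given by \eqref{E2} and \eqref{E3}. We check that each has opposite signs on one pair of opposite faces of the parameter box. For \eqref{E3} and $c$ this follows from \eqref{near}. For the other two we let $\e\to0$. By \eqref{lin},
\[
\beta_*\langle\chi(v-\tau),r^2-2\rangle=-\langle\nu,r^2-2\rangle,\qquad
\beta_*\langle\chi(v-\tau),1\rangle=\langle v,1\rangle-\langle\nu,1\rangle .
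\]
The first has opposite signs at $l=l_0$ and $l=2$. The operator $\beta_*\chi-\cL$ has the positive strict supersolution $\Xi$, so it has a bounded, positivity preserving inverse. Hence $v=\tau v_1+O(1)$ in the weighted $L^2$ norm, where $v_1=(\beta_*\chi-\cL)^{-1}(\beta_*\chi)>0$ and the error is independent of $K_0$. So for large $K_0$ the second expression has the sign of $\tau$ at $\tau=\pm K_0$. The degree is therefore odd.
\end{proof}

\subsection{The entire solution}\label{limit}
Let $u=u_R$ be given by Lemma \ref{balls}. Put $G'=G_{1/2,\,1/2,\,c_0R^{-3}}$ and $\cB=u-G'+C_6$. By $u\ge G-1$ and \eqref{Q}, for large $C_6$,
\begin{equation}\label{weight}
\cB\ge\frac{\eta'}4\big(d+k_{1/2}-k_\alpha+c_0r^4R^{-3}\big)+C_6-1\ge\frac{1+r^{1/2}+r^4R^{-3}}C .
\end{equation}
In Lemma \ref{lemG} for $G'$, the coefficient of $\frac{\eta'}4k_{1/2}$ is $-\frac34$. So
\[
F(G')+\tfrac9{10}\cB\ge\ln^+(1/\omega)+r^{1/2}/C-C .
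\]
Replacing $G'$ by a support and using \eqref{conc}, we get
\begin{equation}\label{LB}
L_u\cB\le-\cB+C_6-F(G')\le-\cB/10
\end{equation}
outside a compact set $\cK'\subset\{\omega>0\}$ that is independent of $\e$ and $R$. For small $\e$, \eqref{near} and (T1) bound $D^2u$ near $\cK'$ uniformly in $R$. We now fix $\e$, allow constants to depend on it, and let $R$ be large.

For a unit vector $\mathbf e\in\C^2$ and $e^\sigma\le\min(1,R-r)$, let
\[
S(Z,\sigma)=\frac1{2\pi}\int_0^{2\pi}u(Z+e^{\sigma+i\psi}\mathbf e)\,d\psi-u(Z).
\]
Then $0<S\le C(1+r)^4$. With $N$ a large constant, consider
\[
\Phi=\Theta\ln S-\sigma-N\cB,\qquad\Theta=\frac12+\frac{N\cB}R .
\]
We claim that $\Phi\le C$ independently of $R$. Since $u$ is smooth on $\ol B_R$ and $\min\Theta>\frac12$, we have $\Phi\to-\infty$ uniformly as $\sigma\to-\infty$. So $\Phi$ has a maximum point $(Z_0,\sigma_0)$. If $\sigma_0=0$, the claim follows from \eqref{weight}. If $Z_0\in\cK'$, it follows from $S\le Ce^{2\sigma}$.

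Suppose that $e^{\sigma_0}=R-|Z_0|$. A maximizer $p$ in the definition of $A$ can exceed $l$ only where $\e\ln|z/w|^2\le4|x|$. So $\ul u$ has $C^{\alpha/2}$ norm at most $e^{CR}$ near $\partial B_R$, and so does the harmonic extension of its boundary values. As $u$ lies between the two, $\ln S\le\frac\alpha2\sigma_0+CR$. Hence
\[
\Phi\le\big(\Theta-\tfrac2\alpha\big)\ln S+CR-N\cB .
\]
Here $\cB\ge R/C$ by \eqref{weight}. So for large $N$ we have $\Theta\ge2/\alpha$, and $\Phi\le0$ because $\ln S\le C\ln R$.

It remains to exclude an interior maximum with $Z_0\notin\cK'$. Let $S_0$ and $\cB_0$ be the values there, and put $N'=N(1-R^{-1}\ln S_0)\ge N/2$. Since $\Phi$ is decreasing in $\cB$, we may replace $G'$ by a support at $Z_0$. Maximality says that
\begin{equation}\label{max}
\Theta\,(\ln S-\ln S_0)\le\sigma-\sigma_0+N'(\cB-\cB_0).
\end{equation}
Let $\ell$ be the complex linear form with $\re\ell=-N'\,d\cB(Z_0)$, and put
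\[
\hat S(Z)=S\big(Z,\sigma_0+\re\ell(Z-Z_0)\big).
\]
By \eqref{max}, at the maximum point,
\begin{equation}\label{max2}
\Theta S_\sigma=S,\qquad\Theta XS=N'S\,X\cB,\qquad\Theta u^{i\bar j}\hat S_{i\bar j}\le N'S\,u^{i\bar j}\cB_{i\bar j}.
\end{equation}
Now $u+\hat S$ is the mean over $\psi$ of the pullbacks of $u$ by the holomorphic maps
\[
Z\mapsto Z+e^{\sigma_0+\ell(Z-Z_0)+i\psi}\mathbf e .
\]
Their Jacobians at $Z_0$ are $1+\ell(\mathbf e)e^{\sigma_0+i\psi}$. By Jensen's formula, the logarithms of their moduli have nonnegative mean. So by concavity, $\ln\det(u+\hat S)_{i\bar j}(Z_0)$ is at least the circle mean of $\ln\det u_{i\bar j}=Xu-u$. That mean equals $(X+\frac12\partial_\sigma-1)(u+S)$. Using concavity once more,
\[
u^{i\bar j}\hat S_{i\bar j}\ge XS+\tfrac12S_\sigma-S .
\]
With \eqref{max2} this gives $N'L_u\cB\ge\frac12-\Theta=-N\cB/R$, which contradicts \eqref{LB} for $R>20$. The claim is proved.

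On a compact set, $u_R$ and $\cB$ are bounded independently of $R$, and $\Theta\to\frac12$. The claim gives $S\le Ce^{\sigma/\Theta}$ there, for every $\mathbf e$. So for large $R$ the radial mollifications $u_R^h$ at scale $h$ satisfy
\[
0\le u_R^h-u_R\le Ch^{3/2},\qquad0\le\Delta u_R^h\le Ch^{-1/2}.
\]
The interior gradient estimate for Poisson's equation, applied to $u_R^h-u_R^{h/2}$ and summed over dyadic scales, gives $|D(u_R^h-u_R)|\le Ch^{1/2}$. Hence a subsequence of $u_R$ converges in $C^1_{\rm loc}(\C^2)$ as $R\to\infty$, and the limit $u$ is in $C^{1,1/2}_{\rm loc}$.

The function $u$ is a psh weak solution of $\det u_{i\bar j}=e^{Xu-u}$. It satisfies $S\le Ce^{2\sigma}$ locally, so $\Delta u$ is locally bounded. By (T3) and Schauder theory, $u$ is a smooth strictly psh solution of \eqref{KR} on $\C^2$.

Finally, take $z_0=0$ and $\varrho=r_*$ in \eqref{leaf1}, let $w_0\to0$, and use the symmetry $z\mapsto-z$. This gives \eqref{line} for $u_R$ uniformly in $R$, and hence for $u$. The bound \eqref{near} also passes to the limit, and shows that $u\to r^2$ in $L^1_{\rm loc}$ as $\e\to0$. Theorem \ref{thm} is proved. \qed

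\begin{remark}
The metrics constructed here are not Ricci-flat. Indeed, the phase $\phi=\ln\det u_{i\bar j}$ satisfies $u^{i\bar j}\phi_{i\bar j}=X\phi$. So vanishing scalar curvature would make $\phi$ constant and $u$ quadratic. By \cite{DLY} the metrics are incomplete, and by \eqref{line} with $c>0$ the potentials are not convex. Thus for $m\ge2$ neither the completeness assumption of \cite{DLY} nor the convexity assumption of \cite{W2} can simply be dropped, even for potentials of polynomial growth.
\end{remark}

\end{document}
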